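\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfv}{\mathsf{v}}

\begin{document}

\title{Asymptotic normality of permutation statistics by cycle type}
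\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker and Rhoades studied the limiting mean and variance of regular permutation statistics on conjugacy classes, and asked when these statistics are asymptotically normal.
We extend their theorem, with a corrected normalization, to cumulants of every order, and we prove a Berry--Esseen bound for every regular statistic.
We then show that a vincular pattern count whose longest block has length $L$ is asymptotically normal along any sequence of cycle types for which the number of non-fixed points grows faster than $n^{1-1/L}$.
This threshold is sharp for every $L$.
In particular, we settle the non-degeneracy problem for vincular patterns left open by F\'eray and Kammoun.
For classical and for consecutive patterns we determine exactly which sequences of cycle types give a normal limit.
\end{abstract}

\maketitle

\section{Introduction}

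Pattern counts in a uniformly random permutation are approximately Gaussian.
This paper asks how far that remains true when the cycle type is prescribed.

For a partition $\lambda\vdash n$, write $K_\lambda\subseteq\symm_n$ for the corresponding conjugacy class and $m_i$ for the number of parts equal to $i$.
A point is \emph{moved} if it is not fixed. Throughout,
\[
s=n-m_1\qquad\text{and}\qquad \eps=s/n
\]
are the number and the proportion of moved points.
We write $\EE_\lambda$, $\VV_\lambda$ and $\kappa_d$ for the mean, variance and $d$th cumulant under the uniform measure on $K_\lambda$.
For a statistic $\Psi$, let $d_K(\Psi)$ be the Kolmogorov distance between $(\Psi-\EE_\lambda[\Psi])/\VV_\lambda[\Psi]^{1/2}$ and the standard normal law.
We call $\Psi$ \emph{asymptotically normal} along a sequence of cycle types with $n\to\infty$ if its variance is eventually positive and $d_K(\Psi)\to0$.
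Degenerate limits therefore do not count as normal.

We work with the regular statistics of Hamaker and Rhoades~\cite{HR}.
Let $1_{ij}$ be the indicator of $\pi(i)=j$.
Take a partial permutation $(U,V)$, given by $u_1\mapsto v_1,\dots,u_k\mapsto v_k$, with $U\cup V=[m]$.
For $C\subseteq[m-1]$ and a real polynomial $f$, the \emph{constrained translate} is
\[
T^f_{(U,V),C}=\sum f(x_1,\dots,x_m)\prod_{t=1}^k 1_{x_{u_t}x_{v_t}},
\]
summed over $x_1<\dots<x_m$ in $[n]$ with $x_{i+1}=x_i+1$ for all $i\in C$.
Its \emph{power} is $k+\deg f-|C|$, and \emph{regular statistics} are the finite linear combinations of translates.
We measure their growth by a different exponent.

\begin{definition}
The \emph{diagram} of $T^f_{(U,V),C}$ is the multigraph on $[m]$ with an \emph{arc} $u_t\to v_t$ for each $t$ and a \emph{link} $\{i,i+1\}$ for each $i\in C$.
Its connected components are \emph{clusters}.
The \emph{order} of the translate is $\deg f$ plus the number of clusters.
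A regular statistic has \emph{order at most $r$} if it is a combination of translates of order at most $r$.
A translate is \emph{positional} if both ends of every link lie in $U$.
\end{definition}

A positional translate has at most $k-|C|$ clusters, so its order is at most its power.

\begin{theorem}\label{t:regular}
Let $\Psi$ be a regular statistic of order at most $r$. The following hold uniformly over all $\lambda\vdash n$.
\begin{enumerate}
\item For each $d\ge1$ there is a polynomial $P_d(x_1,x_2,\dots)$ in finitely many variables so that
\[
\kappa_d[\Psi]=n^{d(r-1)+1}\left(P_d\left(\frac{m_1}{n},\frac{m_2}{n},\dots\right)+O(n^{-1})\right).
\]
\item If $\Psi$ is a combination of positional translates of power at most $r$, then $P_d$ has degree at most $d-1$ for the grading $\deg x_i=i-1$. In particular, it involves only $x_1,\dots,x_d$.
\item If $\VV_\lambda[\Psi]>0$, then $d_K(\Psi)=O\big(n^{3r-2}\,\VV_\lambda[\Psi]^{-3/2}\big)$.
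\end{enumerate}
\end{theorem}

For $d=1,2$, part (2) gives $P_1=f(x_1)$ and $P_2=g(x_1)+x_2h(x_1)$, the conclusion of~\cite[Thm.~1.4]{HR}.
That theorem is stated for all regular statistics, with the variance normalized by $n^{2p-1}$ where $p$ is the power, but some restriction is needed.
The translate $\#\{i:\pi(i)=i+1\}$ has power $0$.
On $n$-cycles with $n\geq 3$ its first two factorial moments equal $1$, so its variance is $1$ rather than $O(n^{-1})$.

Part (3) gives a normal limit with rate $n^{-1/2}$ whenever $P_2$ stays away from zero.
It remains to decide when this happens, and to understand what happens otherwise.
We address both questions for pattern counts.
A \emph{vincular pattern} of size $k$ is a pair $(\sigma,A)$ with $\sigma\in\symm_k$ and $A\subseteq[k-1]$.
A \emph{placement} is a tuple $I=(i_1<\dots<i_k)$ in $[n]$ with $i_{t+1}=i_t+1$ for $t\in A$.
The statistic $N_{\sigma,A}(\pi)$ counts the \emph{occurrences}, which are the placements for which $\pi(i_1),\dots,\pi(i_k)$ are in the relative order $\sigma$.
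Joining $t$ to $t+1$ for each $t\in A$ splits $[k]$ into intervals $B_1<\dots<B_b$, called \emph{blocks}.
The pattern is \emph{classical} if $b=k$ and \emph{consecutive} if $b=1$.
Our main result is:

\begin{theorem}\label{t:threshold}
Let $(\sigma,A)$ be a vincular pattern of size $k\ge2$ whose longest block has length $L$.
Then $N_{\sigma,A}$ is asymptotically normal along every sequence of cycle types with
\begin{equation}\label{eq:threshold}
\frac{n-m_1}{n^{1-1/L}}\longrightarrow\infty.
\end{equation}
For every $L\ge1$ there is such a pattern for which~\eqref{eq:threshold} is also necessary.
\end{theorem}

In three cases we can say more.

\begin{theorem}\label{t:refined}
Let $N=N_{\sigma,A}$, where the pattern has size $k\ge2$ and $b$ blocks.
\begin{enumerate}
\item Fix $\delta>0$. For large $n$, uniformly over $\lambda$ with $m_1\le(1-\delta)n$, we have $\VV_\lambda[N]\asymp n^{2b-1}$ and $d_K(N)=O(n^{-1/2})$.
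\item If the pattern is classical, then $N$ is asymptotically normal if and only if $n-m_1\to\infty$. Moreover $d_K(N)=O((n-m_1)^{-1/2})$, uniformly over all $\lambda$ with $\VV_\lambda[N]>0$.
\item If the pattern is consecutive, then $N$ is asymptotically normal if and only if $\VV_\lambda[N]\to\infty$.
\end{enumerate}
\end{theorem}

The rate in (1) is optimal for consecutive patterns, since $N$ is then an integer with variance of order $n$.

On the whole symmetric group, normality of vincular pattern counts is due to Hofer~\cite{Hofer}; see also Janson~\cite{Janson}.
On conjugacy classes, descents and peaks were treated in~\cite{Fulman,KL,FKL}, and general patterns under restrictions on the cycles in~\cite{Kammoun,HR}.
The closest earlier work is that of F\'eray and Kammoun~\cite{FK}.
When $m_1/n\to\alpha$ and $m_2/n\to\beta$, they show that $(N-\EE_\lambda[N])/n^{b-1/2}$ converges, with all moments, to a Gaussian of possibly zero variance.
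For $\alpha<1$ they prove that the variance is positive for classical patterns, and they leave the vincular case open.
Theorem~\ref{t:refined}(1) resolves it.
For classical patterns, Dubach~\cite{Dubach} obtained the rate $n^{-1/2}$ when this limit is non-degenerate.
When $\alpha=1$ the limit in~\cite{FK} is always degenerate, and most of our work concerns this range.

We use the result of~\cite{FK} on classical patterns in one case of our variance bound.
The cumulant estimate behind Theorem~\ref{t:regular}(1) is also theirs.
We prove a sharper form of it, with a factor $n$ replaced by $s$, which lets us compare a conjugacy class with a product measure even when almost every point is fixed.

\subsection*{Organization}
Section~\ref{s:background} collects notation and standard tools.
Section~\ref{s:partial} bounds cumulants of indicators, and Section~\ref{s:regular} proves Theorem~\ref{t:regular}.
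Theorems~\ref{t:threshold} and~\ref{t:refined} are proved in Section~\ref{s:patterns}.
Section~\ref{s:final} shows that an individual vincular pattern need not have a single threshold, and lists what remains open.

\section{Background}\label{s:background}

Implied constants may depend on the statistic and on the order of a cumulant or moment, but not on $n$ or $\lambda$.
We write $(n)_v=n(n-1)\cdots(n-v+1)$ and $\pi^g=g\pi g^{-1}$.

\subsection{Partial Permutations}
For a set $\alpha$ of arcs on $[n]$, let $V(\alpha)$ be its vertex set and $1_\alpha=\prod_{(i,j)\in\alpha}1_{ij}$.
A \emph{loop} is an arc $i\to i$.
An \emph{embedding} of $\alpha$ in $\pi$ is an injection $\phi:V(\alpha)\to[n]$ with $1_{\phi(\alpha)}(\pi)=1$.
Their number $\emb(\alpha)$ is the same for all $\pi\in K_\lambda$, and conjugating by a uniform permutation gives
\begin{equation}\label{eq:emb}
\EE_\lambda[1_\alpha]=\emb(\alpha)/(n)_{|V(\alpha)|}.
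\end{equation}

A \emph{copy} of a cluster in $\pi$ is an order-preserving labeling of its vertices by elements of $[n]$ that takes links to consecutive integers and arcs to arcs of $\pi$.
A copy is determined by the label of any one vertex.
It is connected in the graph $\Gamma(\pi)$ on $[n]$ with edges $\{i,i+1\}$ and $\{i,\pi(i)\}$, which has maximum degree at most $4$.

Sorting terms by the relative order of all their labels writes a product of translates as a finite sum of translates, as in~\cite{HR}.
Each resulting diagram is a union of the diagrams of the factors, possibly overlapping, and the weights multiply.

\subsection{Cumulants}
Let $\Pi(S)$ be the lattice of set partitions of $S$.
Joint cumulants are the multilinear functionals determined by the identities
\begin{equation}\label{eq:mc}
\EE\Big[\prod_{i\in S}Y_i\Big]=\sum_{P\in\Pi(S)}\prod_{Q\in P}\kappa(Y_i:i\in Q).
\end{equation}
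Standardized variables whose cumulants of each order $d\ge3$ tend to zero converge to the standard normal law.
For $S=S_1\sqcup\dots\sqcup S_d$, call $P\in\Pi(S)$ \emph{connecting} if its join with $\{S_1,\dots,S_d\}$ has one part.
The formula of Leonov and Shiryaev~\cite{LS} is
\begin{equation}\label{eq:LS}
\kappa\Big(\prod_{i\in S_1}Y_i,\dots,\prod_{i\in S_d}Y_i\Big)=\sum_{P\text{ connecting}}\ \prod_{Q\in P}\kappa(Y_i:i\in Q).
\end{equation}

For a graph $H$ on $S$, let $\varphi(H)$ be the sum of $(-1)^{\#\text{edges}}$ over its connected spanning subgraphs.
It vanishes when $H$ is disconnected.
Expanding $\prod_{\text{edges}}(1-1)$ gives Mayer's identity
\begin{equation}\label{eq:mayer}
1[H\text{ has no edges}]=\sum_{P\in\Pi(S)}\prod_{Q\in P}\varphi(H[Q]).
\end{equation}

We also need a special case of an estimate of F\'eray~\cite[Props.~5.11 and~8.1]{WDG}.
Take $\ell$ disjoint nonempty subsets of $[n]$ of total size $v$, and let $Z_j$ indicate that a uniform element of $\symm_n$ fixes the $j$th set pointwise. Then
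\begin{equation}\label{eq:feray}
\kappa(Z_1,\dots,Z_\ell)=O_v(n^{1-\ell-v}).
\end{equation}

\subsection{Variance and Normal Approximation}
The spectral gap for random transpositions~\cite{DS}, applied to $g\mapsto F(\pi^g)$, shows that every $F:K_\lambda\to\RR$ satisfies
\begin{equation}\label{eq:poincare}
\VV_\lambda[F]\le\frac1{2n}\sum_{x<y}\EE_\lambda\big[(F(\pi^{(xy)})-F(\pi))^2\big]\le\frac s2\max_{\pi,x,y}\big(F(\pi^{(xy)})-F(\pi)\big)^2 .
\end{equation}
The second inequality holds because $\pi^{(xy)}=\pi$ when $x$ and $y$ are both fixed.

The next lemma is a form of the bound for bounded Stein couplings of Chen and R\"ollin~\cite{CR}. We include its short proof.

\begin{lemma}\label{l:stein}
Let $W$ have variance $1$, and suppose $\EE[G(f(W+D)-f(W))]=\EE[Wf(W)]$ for all Lipschitz $f$, where $|G|\le\gamma$ and $|D|\le\beta$.
Then $d_K(W)\le2\xi+15\gamma\beta^2$, where $\xi^2$ is the variance of $\EE[GD\mid W]$.
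\end{lemma}

\begin{proof}
Taking $f$ constant and linear gives $\EE[W]=0$ and $\EE[GD]=1$, so $\beta\le\gamma\beta^2$.
Put $\eta=4\gamma\beta^2$, and let $h$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\eta,\infty)$, and be linear in between.
Let $Z$ be standard normal.
As $h$ is an average of indicators of half-lines, the equation $f'(w)-wf(w)=h(w)-\EE[h(Z)]$ has a solution with $|f|,|f'|\le1$~\cite[Lem.~2.3]{CGS}.
With $U$ independent and uniform on $[0,1]$,
\[
\EE[h(W)]-\EE[h(Z)]=\EE[f'(W)(1-GD)]+\EE[GD(f'(W)-f'(W+UD))].
\]
The first term has absolute value at most $\xi$. Also
\[
|f'(W)-f'(W+UD)|\le(|W|+1)\beta+(\beta/\eta)\,1[z-\beta\le W\le z+\eta+\beta],
\]
so the second is bounded by $2\gamma\beta^2+\frac14(2d_K(W)+\eta+2\beta)$.
Removing the smoothing costs at most $\eta$.
Hence $d_K(W)\le\xi+\frac12d_K(W)+\frac{15}2\gamma\beta^2$.
\end{proof}

\section{Cumulants for Partial Permutations by Cycle Type}\label{s:partial}

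The case $n_*=n$ of the following estimate is due to F\'eray and Kammoun~\cite[Thm.~3]{FK}, and the last assertion is~\cite[Thm.~1.1]{HR}.
The case $n_*=s$ is the refinement we need.

\begin{proposition}\label{p:arcs}
Let $e_1,\dots,e_d$ be arcs on $[n]$, not necessarily distinct, covering $v$ vertices.
Let $n_*=n$, or let $n_*=s$ if none of them is a loop. Then
\[
\kappa(1_{e_1},\dots,1_{e_d})=O_d(n_*\,n^{-v}).
\]
Also, if $\alpha$ has $k$ arcs, then $\emb(\alpha)$ is a polynomial in $n,m_1,\dots,m_k$ of degree at most $k$ for the grading $\deg n=1$, $\deg m_i=i$.
\end{proposition}

\begin{proof}
First let $G_1,\dots,G_h$ be vertex-disjoint connected sets of arcs covering $v$ vertices, and fix $\rho\in K_\lambda$.
For $Q\subseteq[h]$ let $u(Q)$ be the sum of $\varphi(H)$ over all families of embeddings of the $G_j$, $j\in Q$, in $\rho$, where $H$ is the intersection graph of their images.
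A family contributes only if the union of its images is connected.
Given the image of one vertex there are $O(1)$ such families, and in the absence of loops this image is a moved point.
Thus $u(Q)=O(n_*)$. By~\eqref{eq:mayer},
\begin{equation}\label{eq:emb-mayer}
\emb\Big(\bigcup_{j\in S}G_j\Big)=\sum_{P\in\Pi(S)}\prod_{Q\in P}u(Q)\qquad(S\subseteq[h]).
\end{equation}
Suppose the $G_j$ with $j\in Q$ have $k_Q$ arcs in total.
A connected union inside a cycle of length $\ell>k_Q$ is a path, so that cycle contributes a fixed multiple of $\ell$ to $u(Q)$.
Hence $u(Q)$ is a linear combination of $n,m_1,\dots,m_{k_Q}$, which proves the last assertion.

Let $Z_Q$ indicate that a uniform element of $\symm_n$ fixes every vertex of the $G_j$ with $j\in Q$.
By~\eqref{eq:emb} and~\eqref{eq:emb-mayer}, $\EE_\lambda[\prod_{j\in S}1_{G_j}]=\sum_{P\in\Pi(S)}\EE[\prod_{Q\in P}Z_Q]\prod_{Q\in P}u(Q)$.
Expanding the expectation on the right by~\eqref{eq:mc}, and using the uniqueness in~\eqref{eq:mc}, we obtain
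\begin{equation}\label{eq:disjoint}
\kappa(1_{G_1},\dots,1_{G_h})=\sum_{P\in\Pi([h])}\kappa(Z_Q:Q\in P)\prod_{Q\in P}u(Q)=O(n_*n^{-v}).
\end{equation}
The last step uses~\eqref{eq:feray} and $n_*\le n$.

Now consider arbitrary arcs.
For $Q\subseteq[d]$ let $V_Q$ be the vertex set of $\{e_i:i\in Q\}$, and let $\psi(Q)$ be the joint cumulant of the indicators of the connected components of this set of arcs.
By~\eqref{eq:mc}, $\EE_\lambda[\prod_{i\in S}1_{e_i}]$ is the sum of $\prod_{Q\in P}\psi(Q)$ over those $P\in\Pi(S)$ for which the intersection graph $H_P$ of the sets $V_Q$ has no edges.
Applying~\eqref{eq:mayer} to $H_P$ and comparing with~\eqref{eq:mc} gives
\[
\kappa(1_{e_1},\dots,1_{e_d})=\sum_{P\in\Pi([d])}\varphi(H_P)\prod_{Q\in P}\psi(Q).
\]
If $H_P$ is connected then $\sum_Q|V_Q|\ge v+|P|-1$.
By~\eqref{eq:disjoint}, each term is therefore $O(n_*^{|P|}n^{1-|P|-v})=O(n_*n^{-v})$.
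\end{proof}

We view a permutation as a word $y\in[n]^n$.
Let $\nu$ be the product measure on words with the same marginals as the uniform measure on $K_\lambda$.
Under $\nu$, the letter $y_i$ equals $i$ with probability $1-\eps$ and is otherwise uniform on $[n]\setminus\{i\}$.
For nonempty $S\subseteq[n]$, call a function of $y$ \emph{$S$-local} if it depends only on $y_S=(y_i)_{i\in S}$ and vanishes whenever $y_i=i$ for some $i\in S$.

\begin{corollary}\label{c:local}
Let $s>0$. For $t\in[d]$ let $Y_t$ be $S_t$-local, with $|Y_t|$ and $|S_t|$ bounded.
Let $u=|S_1\cup\dots\cup S_d|$, and let $c$ be the number of components of the intersection graph of the $S_t$.
Then on $K_\lambda$ we have $\kappa(Y_1,\dots,Y_d)=O(\eps^us^{1-c})$.
For $d=1$ and $d=2$ respectively,
\begin{align}
\EE_\lambda[Y_1]&=\EE_\nu[Y_1]+O(\eps^u/s),\label{eq:mean}\\
\Cov_\lambda[Y_1,Y_2]&=\Cov_\nu[Y_1,Y_2]+\sum_{i\ne j}\Cov_\lambda\big[\EE_\nu[Y_1\mid y_i],\EE_\nu[Y_2\mid y_j]\big]+O(\eps^us^{-c}).\label{eq:cov}
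\end{align}
\end{corollary}

\begin{proof}
Write $Y_t$ as a combination, with bounded coefficients, of the products $\prod_{i\in S_t}1_{ij_{t,i}}$ with all $j_{t,i}\ne i$.
Then~\eqref{eq:LS} gives a sum over connecting partitions $P$ of the set of pairs $(t,i)$.
Suppose a part $Q$ involves $u_Q$ distinct positions $i$.
There are $O(n^h)$ choices of its endpoints $j_{t,i}$ that use $h$ further vertices.
By Proposition~\ref{p:arcs}, the absolute values of the corresponding cumulants sum to $O(sn^{-u_Q})=O(\eps^{u_Q}s^{1-u_Q})$.
So $P$ contributes $O(\eps^us^{-\eta})$, where $\eta=\sum_Q(u_Q-1)$.
Since $P$ is connecting, $\eta\ge c-1$, which gives the first claim.

The terms with $\eta=0$ add up to the cumulant under $\nu$. This proves~\eqref{eq:mean}.
It also proves~\eqref{eq:cov} when $c=1$, because $\EE_\nu[Y_t\mid y_i]$ is $\{i\}$-local and $O(\eps^{|S_t|-1})$ for $i\in S_t$, so that the sum in~\eqref{eq:cov} is $O(\eps^{|S_1|+|S_2|}/s)$.
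When $c=2$, the partitions with $\eta=1$ consist of one part $\{(1,i),(2,j)\}$ and singletons, and they contribute exactly that sum.
\end{proof}

\section{Regular Statistics}\label{s:regular}

\subsection{Cumulants of Regular Statistics}

\begin{proof}[Proof of Theorem~\ref{t:regular}(1) and (2)]
We first show that $\kappa_d[\Psi]=O(n^{d(r-1)+1})$.
Consider the joint cumulant of $d$ translates with weights $f_t$ and with $c_t$ clusters.
Expand it by multilinearity, and fix the relative order of all the labels, including ties.
This fixes a union of the $d$ diagrams.
If its links split its vertices into $\beta$ classes, there are at most $n^\beta$ labelings.
By~\eqref{eq:LS} and Proposition~\ref{p:arcs}, a connecting partition $P$ of the arcs contributes
\[
O\big(n^{\sum_t\deg f_t+\beta-\sum_{Q\in P}(|V_Q|-1)}\big),
\]
where $V_Q$ is the set of vertices covered by $Q$.
The hypergraph formed by the links and the sets $V_Q$ has $h\ge\beta-\sum_Q(|V_Q|-1)$ components, and every cluster lies inside one of them.
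The incidence graph between the $d$ diagrams and these $h$ components is connected, as $P$ is connecting, and it has at most $\sum_tc_t$ edges.
Hence $h\le\sum_tc_t-d+1$, and the exponent above is at most $dr-d+1$.

Put $x_i=m_i/n$.
The sum of the weight $f$ over the labelings of a translate is, for large $n$, a polynomial in $n$ of degree at most $\deg f+m-|C|$.
By~\eqref{eq:emb} and Proposition~\ref{p:arcs}, the mean of a translate of power $p$ is thus a finite sum $\sum_aR_a(n)x^a$, with rational functions $R_a$ satisfying
\begin{equation}\label{eq:grading}
\deg R_a+\textstyle\sum_i(i-1)a_i\le p.
\end{equation}
Powers of $\Psi$ are regular, so $\kappa_d[\Psi]$ is also a finite sum $\sum_aR_a(n)x^a$.
Unless it is zero, it equals $n^D(P(x)+O(1/n))$ for some integer $D$ and nonzero polynomial $P$.
In the finitely many variables involved, every point of the open simplex $x_i>0$, $\sum ix_i<1$ is a limit of cycle types.
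So $D\le d(r-1)+1$ by the first paragraph, which proves (1).

For a positional translate, $k-|C|$ is the number of classes into which the links split $U$.
This number is subadditive under unions of diagrams.
Under the hypothesis of (2), the expansion of $\kappa_d[\Psi]$ therefore satisfies~\eqref{eq:grading} with $p=dr$.
The monomials of $P_d$ have $\deg R_a=dr-d+1$, and (2) follows.
\end{proof}

\subsection{A Berry--Esseen Bound}
We use a signed version of the size-bias coupling, which Goldstein~\cite{Goldstein} applied to pattern occurrences.
Its error term is controlled by second differences, in the spirit of second order Poincar\'e inequalities~\cite{Chatterjee}.

\begin{proposition}\label{p:BE}
Let $\Psi=\sum_\alpha w_\alpha1_\alpha$, summed over nonempty partial permutations with at most $m$ vertices.
Let $n_*=n$, or let $n_*=s$ if no $\alpha$ has a loop.
Suppose that for every $\pi\in K_\lambda$, every $x$, and every $y$ at distance more than $m$ from $x$ in $\Gamma(\pi)$,
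\begin{equation}\label{eq:influence}
\sum_{\alpha:\,x\in V(\alpha)}|w_\alpha|1_\alpha(\pi)\le\Delta,\qquad
\sum_{\alpha:\,x,y\in V(\alpha)}|w_\alpha|1_\alpha(\pi)\le\frac\Delta{n_*}.
\end{equation}
If $\VV_\lambda[\Psi]>0$, then $d_K(\Psi)=O_m(n_*\Delta^3\,\VV_\lambda[\Psi]^{-3/2})$.
\end{proposition}

\begin{proof}
Let $\varsigma^2=\VV_\lambda[\Psi]$.
We have $1_\alpha(\pi^g)=1_\alpha(\pi)$ unless $V(\alpha)$ meets the support of $g$.
So $\Psi(\pi^g)-\Psi(\pi)=O(\Delta)$ when $g$ has bounded support, and $\varsigma^2=O(n_*\Delta^2)$ by~\eqref{eq:poincare}.
Also $\Omega:=\sum_\alpha|w_\alpha|\EE_\lambda[1_\alpha]\le n_*\Delta$.

For each $\alpha$ and each injection $\phi:V(\alpha)\to[n]$, fix a permutation $g=g_{\alpha,\phi}$, supported on $V(\alpha)\cup\phi(V(\alpha))$, with $g\circ\phi=\id$.
Choose $\pi$ uniformly, choose $\alpha$ independently with probability $|w_\alpha|\EE_\lambda[1_\alpha]/\Omega$, and choose a uniform embedding $\phi$ of $\alpha$ in $\pi$.
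Given $\alpha$ and $\phi$, the permutation $\pi$ is uniform subject to containing $\phi(\alpha)$, so $\pi^g$ is uniform subject to containing $\alpha$.
Hence Lemma~\ref{l:stein} applies with
\[
W=\frac{\Psi(\pi)-\EE_\lambda[\Psi]}\varsigma,\qquad D=\frac{\Psi(\pi^g)-\Psi(\pi)}\varsigma,\qquad G=\frac{\Omega\operatorname{sgn}w_\alpha}\varsigma,
\]
and $\gamma\beta^2=O(n_*\Delta^3/\varsigma^3)$. Moreover $\EE[GD\mid\pi]=\Theta(\pi)/\varsigma^2$, where
\[
\Theta(\pi)=\sum_{\alpha,\phi}\frac{w_\alpha1_{\phi(\alpha)}(\pi)}{(n)_{|V(\alpha)|}}\big(\Psi(\pi^{g})-\Psi(\pi)\big).
\]
It suffices to show that $\Theta(\pi^z)-\Theta(\pi)=O(\Delta^2)$ for every transposition $z=(xy)$.
Indeed,~\eqref{eq:poincare} then gives $\xi=O(\sqrt{n_*}\Delta^2/\varsigma^2)=O(n_*\Delta^3/\varsigma^3)$.

Call $|w_\alpha|1_{\phi(\alpha)}(\pi)/(n)_{|V(\alpha)|}$ the \emph{mass} of a term. The total mass is $\Omega$.
Let $\tau\in\symm_n$ be uniform.
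For a given point $p$, the terms with $p\in\phi(V(\alpha))$ have mass $\EE\sum_{\alpha:\,\tau(p)\in V(\alpha)}|w_\alpha|1_\alpha(\pi^\tau)\le\Delta$.
Likewise the terms with $p\in V(\alpha)$ have mass at most $\Delta$.
Let $B$ be the set of the $O(1)$ points within distance $m$ of $\{x,y\}$ in $\Gamma(\pi)$ or in $\Gamma(\pi^z)$.
The terms for which $V(\alpha)\cup\phi(V(\alpha))$ meets $B$ then contribute $O(\Delta^2)$ to both $\Theta(\pi)$ and $\Theta(\pi^z)$.

In any other term, $1_{\phi(\alpha)}(\pi)=1_{\phi(\alpha)}(\pi^z)$ and $g$ commutes with $z$.
Conjugation by $g$ does not change the balls of radius $m$ around $\{x,y\}$.
So the support of $g$ is at distance more than $m$ from $\{x,y\}$ in the graphs of all four of $\pi,\pi^z,\pi^g,\pi^{gz}$.
An indicator contributes to $\Psi(\pi^{gz})-\Psi(\pi^z)-\Psi(\pi^g)+\Psi(\pi)$ only if its vertex set meets both $\{x,y\}$ and the support of $g$.
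By~\eqref{eq:influence} this second difference is $O(\Delta/n_*)$.
Multiplying by $\Omega$ gives $O(\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}(3)]
A translate with $c$ clusters has $O(n^{c-1})$ nonzero terms through a given point.
It has $O(n^{c-2})$ through two points that are far apart in $\Gamma(\pi)$, since these must lie in different clusters.
So Proposition~\ref{p:BE} applies with $n_*=n$ and $\Delta=O(n^{r-1})$.
\end{proof}

\section{Asymptotic Results for Pattern Counts}\label{s:patterns}

Fix a vincular pattern of size $k\ge2$ with $b$ blocks, the longest of length $L$, and write $N=N_{\sigma,A}$.
We call the elements of $[k]$ \emph{entries}.
Sorting occurrences by the relative order of all their positions and values writes $N$ as a sum of positional translates of weight $1$ and power $b$.
Put $\mu=n\eps^L$, so that~\eqref{eq:threshold} says $\mu\to\infty$.
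In Sections~\ref{ss:free} and~\ref{ss:lower} we consider a sequence of cycle types for which
\begin{equation}\label{eq:standing}
s\to\infty,\qquad\text{and either $b=1$ or $\liminf\mu>0$}.
\end{equation}

\subsection{Free Occurrences}\label{ss:free}
The \emph{moved set} of an occurrence $I$ in a word $y$ is $\{t\in[k]:y_{i_t}\ne i_t\}$.
The pattern $\sigma$ is increasing on its complement.

\begin{definition}
A set $M\subseteq[k]$ is \emph{free} if $\sigma$ is increasing on $[k]\setminus M$ and each $\sigma(B_j\setminus M)$ is an interval of integers, possibly empty.
\end{definition}

For example, $[k]$ is always free.
Let $\omega(M)=\max_j|M\cap B_j|$, and define
\begin{equation}\label{eq:e}
e=\min\{2|M|-\omega(M):M\ne\varnothing\text{ free}\},\qquad\VVV=n^{2b-1}\eps^e .
\end{equation}
We will see that $\VV_\lambda[N]\asymp\VVV$ whenever $b\ge2$ and $\mu\to\infty$.
Let $\MMM$ be the family of nonempty sets that contain a free set. For $M\in\MMM$ put
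\[
\mu_M=n\eps^{\omega(M)}\ge\mu,\qquad\Delta_M=n^{b-1}\eps^{|M|-\omega(M)}.
\]
The quantity $2|M|-\omega(M)$ increases with $M$.
Also $\varnothing$ is free only for $\sigma=\id$, in which case $\{k\}$ is free and $e=1$. Hence
\begin{equation}\label{eq:VM}
\mu_M\Delta_M^2\le\VVV\qquad(M\in\MMM).
\end{equation}

Let $g_I(y)$ indicate that $I$ is an occurrence in the word $y$ with free moved set, and let $N^\circ=\sum_Ig_I$.
Write $I(M)=\{i_t:t\in M\}$, and let $y^S$ be the word that agrees with $y$ on $S$ and with the identity elsewhere. Set
\[
Y_{I,M}(y)=\sum_{M'\subseteq M}(-1)^{|M\setminus M'|}g_I\big(y^{I(M')}\big),\qquad N_M=\sum_IY_{I,M}.
\]
For $M\ne\varnothing$, the function $Y_{I,M}$ is bounded and $I(M)$-local, and it vanishes unless $M\in\MMM$.
By inclusion--exclusion, $N^\circ$ is a constant plus $\sum_{M\in\MMM}N_M$.

Finally, let $N^\circ=\sum_{S\subseteq[n]}H_S$ be the orthogonal Hoeffding decomposition under $\nu$, in which $H_S$ depends only on $y_S$ and has mean zero in each of these coordinates. Put
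\[
\Lambda=\sum_i\EE_\nu[N^\circ\mid y_i],\qquad R=\sum_{|S|\ge2}\EE_\nu[H_S^2].
\]

\begin{proposition}\label{p:upper}
Assume~\eqref{eq:standing}. For $d\ge2$ and $M_1,\dots,M_d\in\MMM$,
\begin{align}
\kappa(N_{M_1},\dots,N_{M_d})&=O(\mu_{M_1}\Delta_{M_1}\cdots\Delta_{M_d}),\label{eq:mixed}\\
\kappa_d[N^\circ]&=O(\VVV^{d/2}\mu^{1-d/2}),\label{eq:kd}\\
\VV_\lambda[N^\circ]&=\VV_\lambda[\Lambda]+R+O(\VVV/s).\label{eq:var}
\end{align}
\end{proposition}

\begin{proof}
We sum the bound $\eps^us^{1-c}$ of Corollary~\ref{c:local} over placements $I_1,\dots,I_d$.
List the sets $I_t(M_t)$ one component at a time, starting with $t=1$, so that exactly $c-1$ of the later sets are disjoint from all their predecessors.
Charge a factor $1/s$ to each of those.
There are boundedly many orders, and for each we sum over the placements in turn.

The first placement contributes $O(n^b\eps^{|M_1|})=O(\mu_{M_1}\Delta_{M_1})$.
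A later set $I(M)$ that is disjoint from its predecessors contributes $O(n^b\eps^{|M|}/s)=O(\Delta_M)$.
Otherwise, each block $B_j$ for which $I(M\cap B_j)$ meets the predecessors has $O(1)$ locations, and every other block contributes $O(n\eps^{|M\cap B_j|})$.
At least one block is of the first kind, and when $b\geq2$ all the numbers $n\eps^{|M\cap B_j|}$ are bounded below.
The product is therefore again $O(\Delta_M)$. This proves~\eqref{eq:mixed}.

Taking $\mu_{M_1}$ to be the least of the $\mu_{M_t}$ and using~\eqref{eq:VM} gives~\eqref{eq:kd}.
The same summation, applied to~\eqref{eq:cov}, gives $\VV_\lambda[N^\circ]=\VV_\nu[N^\circ]+\VV_\lambda[\Lambda]-\VV_\nu[\Lambda]+O(\VVV/s)$, which is~\eqref{eq:var}.
\end{proof}

\subsection{Lower Bounds for the Variance}\label{ss:lower}
Both main terms in~\eqref{eq:var} are nonnegative, so it suffices to bound either one from below.
For $R$ we use the following standard identity.
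Let $S_0\subseteq S$ and $h=\EE_\nu[N^\circ\mid y_S]$, and let $y,y'$ be independent with law $\nu$.
Let $\partial h$ be the alternating sum of the $2^{|S_0|}$ values of $h$ obtained by replacing some of the $y_i$, $i\in S_0$, by $y_i'$. By orthogonality,
\begin{equation}\label{eq:hoeffding}
\sum_{S_0\subseteq S'\subseteq S}\EE_\nu[H_{S'}^2]=2^{-|S_0|}\,\EE[(\partial h)^2].
\end{equation}
Placements that do not contain $S_0$ cancel in $\partial h$, and we always discard them from $h$.
For $\Lambda$ we use the next lemma.

\begin{lemma}\label{l:linear}
Let $n\ge6$, let $c_{ij}$ be real numbers and let $\bar c_{ij}=c_{ij}+c_{ji}$. Then
\[
\VV_\lambda\Big[\sum_{i\ne j}c_{ij}1_{ij}\Big]\ge\frac s{8n^2}\,\min_{a\in\RR^n}\sum_{i\ne j}(\bar c_{ij}-a_i-a_j)^2 .
\]
\end{lemma}

\begin{proof}
Let $z$ be the orthogonal projection of $c$ onto the symmetric off-diagonal arrays with zero row sums.
The minimum above is $4\|z\|^2$.
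Let $p_0,p_1,p_2,p_3$ be the probabilities that $\pi$ contains, respectively, a given non-loop arc, $2$-cycle, path of two arcs, or pair of disjoint non-loop arcs.
The statistic $Z=\sum z_{ij}1_{ij}$ has mean zero, and the vanishing row sums give $\EE_\lambda[1_{ij}Z]=\theta z_{ij}$, where
\[
\theta=p_0+p_1-2p_2+2p_3\ge\frac s{(n)_2}-\frac{2s}{(n)_3}\ge\frac s{2n^2}.
\]
Thus $\Cov_\lambda[\sum c_{ij}1_{ij},Z]=\VV_\lambda[Z]=\theta\|z\|^2$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{p:lower}
Assume~\eqref{eq:standing} and that $\eps$ converges.
Then $\VV_\lambda[N^\circ]\asymp\VVV$, unless $b=1$, $e=1$ and $\eps\to0$.
In that exceptional case, $n\eps^2=O(\VV_\lambda[N^\circ]+1)$.
\end{proposition}

\begin{proof}
The upper bound is~\eqref{eq:kd}.
Call a set attaining the minimum in~\eqref{eq:e} \emph{optimal}. There are five cases.

\medskip
{\bf Case 1:} {\em $\lim\eps>0$ and $L=1$.}

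Here $N^\circ=N$.
Along any subsequence where $m_2/n$ converges, $\VV_\lambda[N]/n^{2k-1}$ has a positive limit by~\cite[Thms.~1 and~2]{FK}.

\medskip
{\bf Case 2:} {\em $\lim\eps>0$ and $L\ge2$.}

Let $B_j$ be the first block that is not a singleton, and let $\ell$ be its length.
The idea is that near the left end of the permutation this block dominates all later ones.
Fix a small $\delta>0$. For $\delta n/2\le i\le\delta n$, put $i'=i+\ell-1$, $S=[i,i']$ and $S_0=\{i,i'\}$.
Let $h_0$ be the part of $h$ coming from placements that put $B_j$ on $S$.
In any other placement containing $S_0$, either two blocks meet $S_0$, or the first $j$ blocks lie to the left of $i$. So
\[
h-h_0=O(\delta^jn^{b-1}+n^{b-2}).
\]

Split $[n]$ into nearly equal intervals $J_0<\dots<J_{k+1}$.
Suppose that for each $t\in B_j$ the corresponding position of $S$ is moved by $y$ into $J_{\sigma(t)}$.
Requiring the same of the remaining entries shows that $h_0(y)\gtrsim\delta^{j-1}n^{b-1}$, with a constant independent of $\delta$.
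If $y_i<y_{i'}$, suppose further that $y'_i\in J_{k+1}$ and $y'_{i'}\in J_0$; if $y_i>y_{i'}$, interchange these two intervals.
Then $h_0$ vanishes at the other three words in $\partial h_0$, because the two ends of $S$ are in the wrong order.
So for $\delta$ small enough, $|\partial h|\gtrsim n^{b-1}$ on an event whose probability is bounded below.
Different $i$ involve different sets $S'$ in~\eqref{eq:hoeffding}, whence $R\gtrsim n^{2b-1}$.

\medskip
For the next two cases we need a description of the typical occurrences with a given free moved set $M$.
Introduce a \emph{column} symbol $\sfc_j$ for each block and a \emph{value} symbol $\sfv_t$ for each $t\in M$.
The \emph{height} of an entry $t$ is $\sfv_t$ if $t\in M$, and $\sfc_j$ if $t\in B_j\setminus M$.
A column that is not a height is \emph{empty}.
A \emph{layout} of $M$ is a linear order on the symbols in which $\sfc_1<\dots<\sfc_b$ and the height of $t$ is a weakly increasing function of $\sigma(t)$.
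Layouts exist: by freeness, $\sigma$ orders the heights with the nonempty columns in increasing order, and the empty columns can then be inserted.

Assign to the symbols integers of $[n]$ that are more than $2k$ from each other and from $1$ and $n$.
Start $B_j$ at $\sfc_j$, give each $t\in M$ the value $\sfv_t$, and make the other entries fixed points.
The result is an occurrence exactly when the integers are ordered as in a layout.

\medskip
{\bf Case 3:} {\em $\eps\to0$ and some optimal $M$ has $\omega:=\omega(M)\ge2$.}

Here $e\ge2$, so $\sigma\ne\id$.
Choose $j$ with $|M\cap B_j|=\omega$.
Choose a layout of $M$, and give its symbols, in order, well separated intervals of length $\asymp n$.
Start $B_j$ at a point of the interval of $\sfc_j$, and let $S=S_0$ be the positions of $M\cap B_j$.
With probability $\gtrsim\eps^\omega$, the word $y'$ fixes $S$ while $y$ moves its points into the intervals of their value symbols.
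Then $h(y)\gtrsim n^{b-1}\eps^{|M|-\omega}=\Delta_M$.

In every other term of $\partial h$, fewer than $\omega$ points of $S$ are moved.
Sort the contributions to such a term by the free moved set $M'\neq\varnothing$ and by the entries placed on $S$.
Pick a block $B$ that meets $S$, and suppose $\omega'<\omega$ entries of $M'\cap B$ are placed on $S$.
This block contributes a factor at most $\eps^{|M'\cap B|-\omega'}$.
Any other block $B'$ contributes $O(n\eps^{|M'\cap B'|})$; if $B'$ also meets $S$, this follows from~\eqref{eq:standing}.
The total is $O(n^{b-1}\eps^{|M'|-\omega'})$.
Since $\omega'\le\omega(M')$,
\[
2(|M'|-\omega')\ge e-\omega'>e-\omega=2(|M|-\omega).
\]
So these terms are $o(\Delta_M)$.
Summing~\eqref{eq:hoeffding} over the starting point of $B_j$ gives $R\gtrsim n\eps^\omega\Delta_M^2=\VVV$.

\medskip
{\bf Case 4:} {\em $\eps\to0$, $b\ge2$, and every optimal $M$ has $\omega(M)=1$.}

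Let $a$ be the least size of a nonempty free set.
Then $e=2a-1$, and the optimal sets are exactly the free sets of size $a$.
Their layouts have $D=a+b\ge3$ symbols, occupying \emph{slots} $1,\dots,D$.
Each $t\in M\cap B_j$ gives a \emph{chord} joining the slots of $\sfc_j$ and $\sfv_t$.
The chords of a layout have distinct endpoints, as $\omega(M)=1$.
A chord is \emph{short} if its slots are adjacent.
For $p<q$, let $\chi(p,q)$ be the total number of chords $\{p,q\}$ in all layouts of all optimal sets.
Let $w$ be the continuous symmetric function on $[0,1]^2$ given for $x\le y$ by
\[
w(x,y)=\sum_{p<q}\chi(p,q)\frac{x^{p-1}}{(p-1)!}\,\frac{(y-x)^{q-p-1}}{(q-p-1)!}\,\frac{(1-y)^{D-q}}{(D-q)!}.
\]

Up to a constant, $\Lambda=\sum_{i\ne j}c_{ij}1_{ij}$, where $c_{ij}=\sum_{I\ni i}\EE_\nu[g_I\mid y_i=j]-\gamma_i$ and $\gamma_i$ is the same sum with $j=i$.
Put $\Delta=n^{b-1}\eps^{a-1}$.
For $j\neq i$, moved sets of size greater than $a$ contribute $O(\eps\Delta)$ to the sum, and those of size $a$ are counted by layouts. Therefore
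\[
\bar c_{ij}=\Delta\big(w(i/n,j/n)+o(1)\big)-\gamma_i-\gamma_j,
\]
uniformly when $i$ and $j$ are more than $2k$ from each other and from $1$ and $n$.

Suppose that $2w(x,y)\ne w(x,x)+w(y,y)$ for some $x,y$.
Taking $i,i'$ near $xn$ and $j,j'$ near $yn$, we get $|\bar c_{ij'}+\bar c_{ji'}-\bar c_{ii'}-\bar c_{jj'}|\gtrsim\Delta$ for $\gtrsim n^4$ quadruples.
This combination vanishes on arrays of the form $a_i+a_j$.
Lemma~\ref{l:linear} then gives $\VV_\lambda[\Lambda]\gtrsim s\Delta^2=\VVV$, as required.

It remains to rule out the identity $2w(x,y)=w(x,x)+w(y,y)$.
Substitute $1-x=(y-x)+(1-y)$ in $w(x,x)$ and $y=x+(y-x)$ in $w(y,y)$.
Comparing coefficients turns the identity into
\begin{equation}\label{eq:chords}
2\chi(p,q)=\chi(p,p+1)+\chi(q-1,q)\qquad(1\le p<q\le D).
\end{equation}
Assume~\eqref{eq:chords}. We show that all chords are short.
This is a contradiction: then some $\chi(p,p+1)$ is positive, and since $D\ge3$,~\eqref{eq:chords} makes $\chi(p,p+2)$ or $\chi(p-1,p+1)$ positive.

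If $\sigma=\id$, then $a=1$, and $\sfv_t$ lies after all earlier columns and before all later ones. So every chord is short.
Now let $\sigma\ne\id$.
Call a block $B$ \emph{special} if $\sigma(B)$ is an interval and $\sigma$ is not increasing on $B$.
Every optimal set contains exactly one entry of each special block, and omits at least one. We make two observations.

First, a short chord comes from a special block.
Indeed, if $t\in B_j$ and $\sfv_t$ is adjacent to $\sfc_j$, then $\sigma(B_j)$ is an interval.
If $\sigma$ were increasing on $B_j$, then $M\setminus\{t\}$ would be free, contrary to the minimality of $a$ and to $\sigma\neq\id$.

Second, the slots of a short chord from a special block $B_j$ depend only on $j$.
Let $E=\{t:\sigma(t)<\min\sigma(B_j)\}$. The chord is preceded by $j-1+|M\cap E|$ symbols.
An entry outside an optimal set lies in $E$ exactly when it lies in $B_1\cup\dots\cup B_{j-1}$.
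It follows that $(M\cap E)\cup(M'\setminus E)$ is free for any optimal $M$ and $M'$.
So $|M\cap E|\ge|M'\cap E|$, and equality holds by symmetry.

Now take any layout of any optimal $M$.
Only empty columns can lie between the ends of a chord from a special block.
Sliding value symbols past them gives a layout in which all these chords are short.
Let $\{p,q\}$ be any chord of the new layout.
By~\eqref{eq:chords}, $\chi(p,p+1)$ or $\chi(q-1,q)$ is positive.
By the two observations, $p$ or $q$ is an endpoint of the chord of a special block in this same layout, so $\{p,q\}$ is that chord.
Hence $M$ lies in the special blocks.
Then no column is empty, so every chord of the original layout was already short.

\medskip
{\bf Case 5:} {\em $\eps\to0$, $b=1$ and $e=1$.}

Some singleton $\{t\}$ is free, so $\sigma(t)\in\{1,k\}$.
By the reverse-complement symmetry we may assume $\sigma(t)=k$. Then $M=\sigma^{-1}(\{k-1,k\})$ is also free.
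Let $S=S_0=\{i,i'\}\subseteq(k,n/3]$ be a shift of $M$.
Suppose that $y'$ fixes $S$, and that $y_i,y_{i'}$ are distinct and exceed $n/2$.
Up to an error $O(\eps)$, we may compute $h$ with all points outside $S$ fixed.
Interchanging $y_i$ and $y_{i'}$ then changes $h(y)$ by $\pm1$ and leaves the other three terms of $\partial h$ unchanged.
Thus $\EE[(\partial h)^2]\gtrsim\eps^2$ and $R\gtrsim n\eps^2$.
As $\VVV=s$, the claim follows from~\eqref{eq:var}.
\end{proof}

\subsection{The Remaining Occurrences}
If the moved set of an occurrence is not free, then some value is trapped between two fixed points of one block.
We show that such occurrences do not affect the fluctuations.

\begin{proposition}\label{p:remainder}
If $\mu\ge1$, then $\VV_\lambda[N-N^\circ]=O(\VVV/\mu)$.
If $b=1$, then $\VV_\lambda[N-N^\circ]=O(1)$ for all $\lambda$.
\end{proposition}

\begin{proof}
It suffices to treat one translate $T$ in the expansion of $N$ whose moved set $M$ is not free.
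For a cluster $K$ of $T$, let $Z_K$ be its number of copies in $\pi$.
Call $K$ \emph{cyclic} if one of its links is not a bridge, and call the components formed by the arcs alone \emph{strands}.

If $K$ is cyclic, then all moments of $Z_K$ are bounded.
Indeed, $Z_K^p$ is a sum of translates of weight $1$ all of whose clusters are cyclic.
Contracting the strands shows that such a translate, with $h$ strands and $q$ links, has $h\le q$.
By~\eqref{eq:emb} its mean is $O(n^{h-q})=O(1)$.

Split $\sigma(B_j\setminus M)$ into maximal intervals, and call the spaces between them the \emph{gaps} of $B_j$.
Some block has a gap.
We claim that a non-cyclic cluster $K$ containing a block with a gap contains two blocks with at most one gap each.
Form the bipartite multigraph on the blocks and strands of $K$, in which each entry joins its block to the strand through its position.
This is a tree, because a cycle in it would pass along a link that is not a bridge.
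A value $\sigma(t)$ in a gap of $B_j$ belongs to a moved entry $t$.
The arc of $t$ ends between two fixed positions of $B_j$, and hence at the position of an entry $t'\ne t$ of $B_j$.
So distinct gaps give distinct edges from $B_j$ to strands of degree at least two.
Delete the strands of degree one.
The remaining tree has an edge and its leaves are blocks, so any two leaves prove the claim.

When $b=1$, the claim forces the unique cluster to be cyclic, and we are done. Now assume $\mu\ge1$.
Enlarge $M$ to a free set $M'$ by leaving outside it, in each block, only the entries of one longest interval.
Put $r_j=|M\cap B_j|$, $\mu_j=n\eps^{|M'\cap B_j|}\ge\mu$ and $\mu_K=\prod_{B_j\text{ in }K}\mu_j$.
We show that for every $p$,
\begin{equation}\label{eq:ZK}
\|Z_K\|_p=O(\mu_K),\qquad\text{and}\quad\|Z_K\|_p=O(\mu_K/\mu)\ \text{ if a block of $K$ has a gap}.
\end{equation}
For $1\le r\le L$, let $W_r$ count the $r$-sets of moved points of diameter less than $L$, and let $W_0=n$.
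Any $u$ given points are all moved with probability at most $\eps^u$, so $\|W_r\|_p=O(n\eps^r+1)=O(n\eps^r)$.
Also $Z_K=O(W_{r_j})$ for each block $B_j$ of $K$.
This proves~\eqref{eq:ZK} when $K$ has no gaps, and the cyclic case was handled above.
Otherwise let $B_i,B_j$ be the two blocks from the claim.
Then $|M'\cap B_i|\le(L+r_i)/2$, and similarly for $j$. So
\[
\mu_K\ge\mu_i\mu_j\ge n^2\eps^{L+(r_i+r_j)/2}\ge\mu\cdot n\eps^{\max(r_i,r_j)},
\]
which completes the proof of~\eqref{eq:ZK}.

Let $T_x$ count the terms of $T$ that are present in $\pi$ and pass through $x$.
The first inequality in~\eqref{eq:poincare} gives $\VV_\lambda[T]=O(\sum_x\EE_\lambda[T_x^2])$.
Each point lies in $O(1)$ copies of each cluster, so $\sum_xT_x^2=O(\sum_KZ_K\prod_{K'\ne K}Z_{K'}^2)$.
By H\"older's inequality and~\eqref{eq:ZK},
\[
\VV_\lambda[T]=O\Big(\frac{\prod_j\mu_j^2}{\mu\,\min_j\mu_j}\Big)=O(\mu_{M'}\Delta_{M'}^2/\mu)=O(\VVV/\mu).\qedhere
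\]
\end{proof}

\subsection{Proofs of Theorems~\ref{t:threshold} and~\ref{t:refined}}
We first dispose of bounded $s$.

\begin{lemma}\label{l:bounded}
If $N$ is asymptotically normal, then $s\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, pass to a subsequence on which the nontrivial parts of $\lambda$ are constant.
Then $\pi$ is given by its moved points $x_1<\dots<x_s$, which form a uniform $s$-subset, and by an independent choice among finitely many relative orders.
With probability tending to $1$, the $x_i$ are more than $2k$ from each other and from $1$ and $n$.
On this event, for each relative order, $N$ is a polynomial of degree at most $b$ in the $x_i/n$, with coefficients depending on $n$.
To see this, choose the entries placed on moved points and the intervals between moved points that receive the other blocks.
This choice decides whether we have an occurrence, and the number of such placements is a product of binomial coefficients.

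The standardization of $N$ has $L^2$ norm $1$.
By equivalence of norms on polynomials of bounded degree, it is uniformly bounded on the event above for large $n$.
So it cannot have a normal limit.
\end{proof}

In the proofs below we pass to subsequences on which $\eps$ converges.
A bound that holds along a further subsequence of every sequence holds uniformly.

\begin{proof}[Proof of Theorem~\ref{t:refined}]
(1) Here $\mu\asymp n$, so Propositions~\ref{p:lower} and~\ref{p:remainder} give $\VV_\lambda[N]\asymp n^{2b-1}$.
Apply Theorem~\ref{t:regular}(3) with $r=b$.

(2) Here $N=N^\circ$ and $e=2a-1$, where $a$ is the least size of a nonempty free set.
Expanding the $Y_{I,M}$ writes $N$ as a constant plus $\sum w_\alpha1_\alpha$, where $\alpha$ has $j\ge a$ arcs and no loops, and $w_\alpha=O(n^{k-j})$.
A permutation in $K_\lambda$ contains $O(s^{j-1})$ such $\alpha$ through one point, and $O(s^{j-2})$ through two points that are not adjacent in $\Gamma(\pi)$.
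So Proposition~\ref{p:BE} applies with $n_*=s$ and $\Delta\asymp n^{k-a}s^{a-1}$.
For large $s$, Proposition~\ref{p:lower} gives $\VV_\lambda[N]\asymp\VVV\asymp s\Delta^2$, so $d_K(N)=O(s^{-1/2})$.
For bounded $s$ this bound is trivial. Necessity is Lemma~\ref{l:bounded}.

(3) An integer-valued variable with bounded variance has an atom of mass bounded below, which gives necessity.
Suppose that $\VV_\lambda[N]\to\infty$. Then $s\to\infty$, because $|N(\pi)-N(\id)|\le ks$.
We may change $N$ by any statistic of bounded variance, so by Proposition~\ref{p:remainder} we may replace it with $N^\circ$.
All $\Delta_M$ equal $1$, so~\eqref{eq:mixed} gives $\kappa_d[N^\circ]=O(\VVV)$.
Outside the exceptional case of Proposition~\ref{p:lower} this is $O(\VV_\lambda[N^\circ])$, and normality follows.

Consider the exceptional case, and let $\exc=\#\{i:\pi(i)>i\}$.
For $M=\{t\}$, the value of $Y_{I,M}$ depends only on the sign of $\pi(i_t)-i_t$, unless $0<|\pi(i_t)-i_t|<k$.
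By~\eqref{eq:emb}, the number of $i$ with $0<|\pi(i)-i|<k$ has bounded second moment.
Also $\pi(i)<i$ for exactly $s-\exc$ points.
So there is a constant $\gamma$ for which $N^\circ$ differs by a statistic of bounded variance from
\[
N'=\gamma\,\exc+\sum_{|M|\ge2}N_M .
\]
Since $\exc$ is a sum of $\{i\}$-local functions, the proof of~\eqref{eq:mixed} gives $\kappa_d[N']=\gamma^d\kappa_d[\exc]+O(n\eps^2)$.
Proposition~\ref{p:lower} gives $n\eps^2=O(\VV_\lambda[N'])$, and the case $d=2$ then gives $\gamma^2\VV_\lambda[\exc]=O(\VV_\lambda[N'])$.
The cycles of $\pi$ make independent contributions to $\exc$, with Eulerian distributions.
Eulerian polynomials have only real roots, so $\exc$ is distributed as a sum of independent Bernoulli variables, and $\kappa_d[\exc]=O(\VV_\lambda[\exc])$ for $d\geq2$.
Hence $\kappa_d[N']=O(\VV_\lambda[N'])$ for all $d\ge2$, and normality follows.
\end{proof}

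\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Suppose $\mu\to\infty$.
If $b\ge2$, then $\VV_\lambda[N^\circ]\asymp\VVV$ by Proposition~\ref{p:lower}, so $N^\circ$ is asymptotically normal by~\eqref{eq:kd}.
By Proposition~\ref{p:remainder}, so is $N$.
If $b=1$, then $\VVV$ and $n\eps^2$ are both at least $\mu$.
Thus $\VV_\lambda[N]\to\infty$ by the same two propositions, and Theorem~\ref{t:refined}(3) applies.

For sharpness take $\sigma=(L+1)\cdots(2L)\,1\cdots L$ in one-line notation, and $A=[L-1]$.
Every occurrence has a free moved set, so $N=N^\circ$.
In an occurrence, either the first $L$ entries are all moved or the last $L$ are. Hence
\[
\EE_\lambda[N]\le n^{L+1}\eps^L+ns^L=2n^L\mu .
\]
Suppose that $\mu\to\mu_0<\infty$ along a subsequence. By Lemma~\ref{l:bounded} we may assume that $s\to\infty$.
If $\mu_0>0$, then Proposition~\ref{p:lower} and~\eqref{eq:VM} with $M=B_1$ give $\VV_\lambda[N]\gtrsim n^{2L}\mu$.
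If $\mu_0=0$, let $N_i$ count the occurrences starting at $i$.
For $i\le n/4$,~\eqref{eq:mean} shows that $n/2<\pi(i)<\dots<\pi(i+L-1)$ with probability $\gtrsim\eps^L$.
Completing with fixed points below $n/2$ then gives $N_i\gtrsim n^L$.
So $\EE_\lambda[N^2]\ge\sum_i\EE_\lambda[N_i^2]\gtrsim n^{2L}\mu$.
In both cases $\EE_\lambda[N]=O(\VV_\lambda[N]^{1/2})$.
As $N\ge0$, its standardization is bounded below and cannot have a normal limit.
\end{proof}

\section{Final Remarks}\label{s:final}

\subsection{Below the threshold}
One might hope that every vincular pattern has a threshold of its own, with normality exactly when $s$ is above it. This is false.

\begin{proposition}
Let $\sigma=12385674$, $A=[6]$ and $\lambda=(4^t,1^{n-4t})$.
Then $N_{\sigma,A}$ is asymptotically normal for $t=\lfloor\log n\rfloor$ and for $t=\lfloor n^{9/10}\rfloor$, but not for $t=\lfloor n^{2/3}\rfloor$.
\end{proposition}

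\begin{proof}
The case $t=\lfloor n^{9/10}\rfloor$ is covered by Theorem~\ref{t:threshold}.
In any occurrence, one of the entries with values $8,5$ is moved.
If the long block has at most three moved entries, then the last value is trapped between two of its fixed points, leaving $O(1)$ choices.
So $N=O(s+nW_4)$, where $W_4$ is as in the proof of Proposition~\ref{p:remainder}.
Note that $W_4=O(s)$ and $\EE_\lambda[W_4]=O(n\eps^4)$.

Let $t=\lfloor\log n\rfloor$.
Outside an event of probability $O(s^2/n)$, the moved points are more than $7$ from each other and from $1$ and $n$.
Then $N$ equals the number $X$ of points $x$ with $\pi^{-1}(x)>x<\pi(x)$.
Hence $\EE_\lambda[(N-X)^2]=O(s^5/n)\to0$.
The variable $X-t$ is binomial with parameters $t$ and $1/3$, so $N$ is asymptotically normal.

Let $t=\lfloor n^{2/3}\rfloor$. Then $\EE_\lambda[N]=O(n^{2/3})$.
Fix $i\le n/4$. By~\eqref{eq:mean}, with probability $\gtrsim\eps^4$ the points $i,i+1,i+2$ are fixed while the next four have values above $n/2$ in the relative order $8567$.
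In that case $\gtrsim n$ occurrences start at $i$.
So $\EE_\lambda[N^2]\gtrsim n^3\eps^4\asymp n^{5/3}$, and the standardization of $N$ is bounded below.
\end{proof}

Theorem~\ref{t:threshold} is thus the best possible statement in terms of $L$, but we do not have a criterion for every individual pattern.

\begin{problem}
For a vincular pattern with $1<b<k$, characterize the sequences of cycle types violating~\eqref{eq:threshold} along which $N_{\sigma,A}$ is asymptotically normal.
When~\eqref{eq:threshold} holds, is $d_K(N_{\sigma,A})=O(\mu^{-1/2})$?
\end{problem}

\subsection{Other regular statistics}
Theorem~\ref{t:regular} applies to bivincular patterns, whose limit laws F\'eray asked about in~\cite{Feray}.
Our lower bounds on the variance use that all adjacency constraints concern positions.

\begin{problem}
Determine where $P_2$ vanishes for a bivincular pattern count.
\end{problem}

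\end{document}
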